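\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Colorings of the middle layers with any number of colors]{Colorings of the middle layers of the Hamming cube with any number of colors}
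\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB_d$ be the graph formed by the two middle layers of the cube $Q_{2d-1}$. Li, McKinley and Park counted the proper $q$-colorings of $\cB_d$ for fixed even $q$, and left odd $q$ open. We remove both restrictions on $q$. For every $q=q(d)\ge3$ we find the asymptotics of the logarithm of the ratio between the number of colorings and its trivial lower bound. For $q\le c_0d/\ln d$ we determine the number itself up to a factor $1+o(1)$ and describe a typical coloring. Up to the constant, this is the whole range in which the underlying cluster expansion converges absolutely. The proofs combine a comparison between colorings and independent copies of the hard-core model with a new graph container lemma and a mean-field estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cB_d$ be the graph whose vertices are the subsets of $\{1,\dots,2d-1\}$ of size $d-1$ or $d$, two of them being adjacent when one contains the other. Thus $\cB_d$ consists of the two middle layers of the Hamming cube $Q_{2d-1}$. It is bipartite and $d$-regular, with $N=2\binom{2d-1}{d}=\Theta(4^d/\sqrt d)$ vertices. All colorings are proper vertex colorings, and $c_q(G)$ counts the $q$-colorings of $G$. Asymptotic notation refers to $d\to\infty$, and \emph{the number of colors $q\ge3$ may depend on $d$}. Put
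\[
a=\lfloor q/2\rfloor,\qquad b=\lceil q/2\rceil,\qquad \delta=1-1/b,\qquad Z_0=(ab)^{N/2}.
\]

Reserving $a$ colors for one layer and the other $b$ for the other layer shows that $c_q(\cB_d)\ge Z_0$. Li, McKinley and Park \cite[Theorem 1.1]{LMP} proved that $\ln(c_q(\cB_d)/Z_0)\sim N(1-2/q)^d$ when $q\ge4$ is fixed and even. Our first theorem finds this quantity for every $q$. With $h(t)=-t\ln t-(1-t)\ln(1-t)$, let
\[
w_1=\frac ba\Big(1-\frac1b\Big)^d,\qquad w_2=\frac ab\Big(1-\frac1a\Big)^d,\qquad
\Phi(\kappa)=\max_{0\le t\le1}\big[h(t)-\kappa t(1-t)\big].
\]

\begin{thm}\label{T1}
For every $q=q(d)\ge3$,
\[
c_q(\cB_d)=Z_0\exp\big((1+o(1))N\varphi(q,d)\big),\qquad\text{where}\quad
\varphi(q,d)=\begin{cases}(w_1+w_2)/2&\text{if }q\le d^{2/3},\\ \Phi(2d/q)&\text{if }q>d^{2/3}.\end{cases}
\]
\end{thm}

For $d^{2/3}\le q=o(d)$ both expressions are $(1+o(1))e^{-2d/q}$. So the first one, which for even $q$ is the term $(1-2/q)^d$ of \cite{LMP}, is valid for all $q=o(d)$. It fails when $q\sim\theta d$ with $0<\theta<2$, because $\Phi(\kappa)>e^{-\kappa}$ for $\kappa>1$ (see Lemma \ref{var}).

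For $q$ up to order $d/\ln d$ we can count much more precisely. Let $m_q=\binom qa$ for even $q$ and $m_q=2\binom qa$ for odd $q$. The numbers $L_k=L_k(q,d)$ below are the terms of the cluster expansion used in \cite{LMP}. They are explicit finite sums, defined in Section \ref{sec.polymer}.

\begin{thm}\label{T2}
There are constants $c_0,c>0$ such that, for $3\le q\le c_0d/\ln d$,
\[
c_q(\cB_d)=\Big(1+O\big(e^{-cN/(qd)}\big)\Big)\,m_qZ_0\exp\Big(\sum_{k\ge1}L_k\Big).
\]
The tail $\sum_{k\ge t}|L_k|$ is at most $Ne^{-ctd/q}$ for $1\le t\le d$, and is $O_t(Nd^{2t-2}\delta^{dt})$ for fixed $t$. With $\rho=(1-1/a)(1-1/b)$,
\[
L_1=\frac N2(w_1+w_2),\qquad L_2=\frac{Nd}2\rho^{d-1}(1-\rho)-\frac N4(w_1^2+w_2^2).
\]
In particular,
\[
c_3(\cB_d)\sim6\cdot2^{N/2}\exp\big(N2^{-d}\big).
\]
\end{thm}

Hence the first $O(q)$ terms determine $c_q(\cB_d)$ up to a factor $1+o(1)$. The range is optimal up to the value of $c_0$, in the sense that the cluster expansion does not converge absolutely once $q\ge3d/\ln d$ (Remark \ref{diverge}). The expansion holds for a general class of weak expanders that includes the cube $Q_d$ (Theorem \ref{general}). Our last theorem concerns typical colorings, and we state it after some background.

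\medskip
\noindent\textit{History and background.}
The asymptotics of $c_q(Q_n)$ were found by Galvin \cite{G} for $q=3$, by Kahn and Park \cite{KPq} for $q=4$, and by Jenssen and Keevash \cite{JK} for each fixed $q$, confirming a conjecture of Engbers and Galvin \cite{EG}. On $\mathbb Z^d$, Peled and Spinka \cite{PS} proved long-range order for $q$ up to roughly $d^{1/10}$.

Balogh, Garcia and Li \cite{BGL} counted the independent sets of $\cB_d$ and asked for the number of colorings. The answer in \cite{LMP} needs $q$ to be even, because for odd $q$ the entropy argument that produces a ground state uses $4$-cycles, and $\cB_d$ has none. The odd case is listed as open in the survey \cite{Park}. It is listed again, even for $q=3$, by Dong and Park \cite{DP}, who treat $\mathbb Z$-homomorphisms of $\cB_d$.

Our method is close to work on the hard-core model. Jenssen and Perkins \cite{JP} joined Sapozhenko's containers \cite{Sap} to the cluster expansion. Jenssen, Malekshahian and Park \cite{JMP} extended this on $Q_d$ to fugacities of order $\log^2d/\sqrt d$. Hadas and Peled \cite{HP} then proved long-range order, by an entropy argument, down to fugacity $C\log d/d$. Since $q$ colors will correspond to fugacity about $2/q$, Theorem \ref{T2} gives a convergent expansion at the scale of \cite{HP}.

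\medskip
\noindent\textit{Notation.}
Let $G$ be a regular bipartite graph on $N$ vertices, with vertex set $V$ and \emph{sides} $\cE,\cO$. We write $N(X)$ for the set of vertices that have a neighbor in $X$. As in \cite{LMP}, an ordered partition $(A,B)$ of $[q]$ is \emph{principal} if $\{|A|,|B|\}=\{a,b\}$. There are $m_q$ of these. Given $(A,B)$, the \emph{palette} of a vertex is $A$ on $\cE$ and $B$ on $\cO$. The \emph{flaw} $X_{A,B}(f)$ of a coloring $f$ is the set of vertices whose color lies outside their palette. In this paper a principal $(A,B)$ is a \emph{ground state} of $f$ if $|N(X_{A,B}(f))|\le N/5$.

A set is \emph{$k$-linked} if it becomes connected when its vertices at distance at most $k$ in $G$ are joined. Its \emph{$k$-linked components} are its maximal $k$-linked subsets. Let $T(q)$ be the least integer $t$ with $4\delta^t<1$.

\begin{thm}\label{T3}
Let $3\le q\le c_0d/\ln d$. Almost every $q$-coloring $f$ of $\cB_d$ has exactly one ground state $(A,B)$, and all $2$-linked components of $X_{A,B}(f)$ have size $O(q)$. If $q$ is fixed, then for almost every $f$ the largest component has exactly $T(q)-1$ vertices.
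\end{thm}

For fixed even $q$, the upper bound $T(q)-1$ is \cite[Theorem 1.2]{LMP}, and the lower bound confirms the belief expressed there that it is sharp. For $q>c_0d/\ln d$ we prove only Theorem \ref{T1}. In that range we obtain neither the count up to a factor $1+o(1)$ nor the existence of a ground state.

\section{Overview of the proof}

There are four steps.
\begin{itemize}
\item[Step 1.] Bound colorings by $q$ independent copies of the hard-core model.
\item[Step 2.] For $q\le c_0d/\ln d$, use containers to find a ground state and to control flaws.
\item[Step 3.] For larger $q$, estimate the hard-core partition function by a mean-field formula.
\item[Step 4.] Count, using the cluster expansion and a direct lower bound.
\end{itemize}

For $W\sub V(G)$ and $\lambda>0$, let $Z(W,\lambda)=\sum_I\lambda^{|I|}$, summed over the independent sets $I\sub W$. The \emph{hard-core model} on $W$ at fugacity $\lambda$ chooses $I$ with probability $\lambda^{|I|}/Z(W,\lambda)$.

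\begin{lem}[Step 1: comparison with the hard-core model]\label{L1}
Let $G$ be any graph on $N$ vertices, let $\ell\ge1$ be an integer, and let $W_1,\dots,W_q\sub V(G)$. Suppose that $s$ vertices lie in fewer than $\ell$ of these sets. Then the number of $q$-colorings $f$ with $f^{-1}(i)\sub W_i$ for all $i$ is at most
\[
\Big(\frac{\ell^{\ell+1}}{(\ell+1)^\ell}\Big)^Ne^{-s/\ell^2}\prod_{i=1}^qZ(W_i,1/\ell).
\]
\end{lem}

For either parity of $q$ we have $Z_0=a^N(1+1/a)^{(q/2-a)N}$. So for $\ell=a$ and $\lambda=1/a$ the bound equals
\begin{equation}\label{comp}
Z_0\,e^{-s/a^2}\prod_{i=1}^q\frac{Z(W_i,\lambda)}{(1+\lambda)^{N/2}}.
\end{equation}
This is why parity plays no further role: each color can now be treated separately.

Step 2 uses only the following properties of the graph. Let $P$ be the adjacency matrix divided by $d$, and let $\nabla D$ be the set of edges with exactly one end in $D$.

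\begin{mydef}
Let $K\ge1$. A $d$-regular bipartite graph on $N$ vertices is \emph{$K$-admissible} if
\begin{itemize}
\item[(G1)] $|\nabla D|\ge|D|/K$ whenever $|D|\le N/2$;
\item[(G2)] $P^6(v,v)\le Kd^{-3}$ for every vertex $v$;
\item[(G3)] any two distinct vertices have at most $K$ common neighbors.
\end{itemize}
\end{mydef}

In the next two lemmas $G$ is $K$-admissible, $3\le q\le c_0d/\ln d$ with $c_0=c_0(K)$ small, and $\lambda=1/a$.

\begin{lem}[Step 2: ground states]\label{L2}
All but at most $Z_0e^{-\Omega(\lambda N/d)}$ of the $q$-colorings of $G$ have exactly one ground state.
\end{lem}

A \emph{polymer} is a nonempty $2$-linked set $\gamma$ with $|N(\gamma)|\le N/5$. Given a principal $(A,B)$, its \emph{weight} is
\[
\omega(\gamma)=|\{f:X_{A,B}(f)=\gamma\}|/Z_0.
\]

\begin{lem}[Step 2: flaws]\label{L3}
There is $c_1=c_1(K)\in(0,1)$ such that, for every principal $(A,B)$ and every vertex $v$, the polymers containing $v$ satisfy
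\[
\sum_{\gamma\ni v}\omega(\gamma)\exp\Big(\frac{c_1\lambda}d|N(\gamma)|+c_1\lambda d\min\{|\gamma|,d\}\Big)\le d^{-10}.
\]
\end{lem}

Both lemmas come from a container lemma (Lemma \ref{cont}) in which a container with $\sigma$ interface edges is specified by only $O(\sigma/d^2)$ vertices. Each of these vertices costs a factor $d^{O(1)}$, while the interface gains $e^{-\Omega(\lambda\sigma/d)}$. The gain wins when $\lambda d$ is a large multiple of $\ln d$.

The greedy steps of the construction go back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}, and its sampling step is Maurey's empirical method \cite{Pis}. Paying for a sparse sample with the size of an interface is, in entropy form, a main idea of \cite{HP}. The additional idea here is to approximate a container of \emph{minimum} interface, so that the cost can be charged to the container that we end up with.

For Step 3, define for $z\ge0$
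\begin{equation}\label{defM}
M(z)=\max_{x,y\ge0}\Big[x\ln\frac ex+y\ln\frac ey-zxy\Big]=\max_{y\ge0}\Big[y\ln\frac ey+e^{-zy}\Big].
\end{equation}

\begin{lem}[Step 3: a mean-field bound]\label{L4}
Let $G=\cB_d$, let $\lambda>0$, and suppose that $z:=d\ln(1+\lambda)\le\ln^2d$. Then
\[
\ln Z(V,\lambda)\le\frac N2\ln(1+\lambda)\,M\Big(z-\frac{2z^3}{\sqrt d}\Big)+Ne^{-\sqrt d/3}.
\]
\end{lem}

Conditioning on a few rounded eigenvector coordinates is a standard route to mean-field bounds; see \cite{BM,CD}. We need an error that is small compared with $M(z)-1\approx e^{-z}$, which may be a large negative power of $d$, and this takes an extra argument. Step 4 uses the polymer model of \cite{LMP}, up to the size cutoff, and follows the scheme of \cite{JP,JK}.

\medskip
\noindent\textit{Organization.}
Section \ref{sec.prelim} gathers standard tools. Sections \ref{sec.step1}--\ref{sec.step3} carry out Steps 1--3. Theorems \ref{T2}, \ref{T1} and \ref{T3} are proved in Sections \ref{sec.polymer}, \ref{sec.T1} and \ref{sec.T3}, in that order.

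\medskip
\noindent\textit{More definitions.}
We write $e(W)$ for the number of edges inside $W$, $d_W(v)$ for the number of neighbors of $v$ in $W$, and $\|\cdot\|$ for the Euclidean norm. Implicit constants may depend on $K$ but not on $q$, and $d$ is always large.

\section{Preliminaries}\label{sec.prelim}

\subsection{Basics}
We use two standard facts.

\begin{lem}[see {\cite[Section 3.1]{LMP}}]\label{trees}
In a graph of maximum degree $\Delta$, at most $(e\Delta)^{m-1}$ connected sets of $m$ vertices contain a given vertex.
\end{lem}

\begin{lem}[Janson's inequality, {\cite[Theorem 2.18]{JLR}}]\label{janson}
Keep each vertex of a graph independently with probability $p$. Let $\mu$ be the expected number of surviving edges. Let $\overline\Delta$ be the expected number of ordered pairs of surviving edges that are equal or share a vertex. If $\mu>0$, then the probability that no edge survives is at most $\exp(-\mu^2/\overline\Delta)$.
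\end{lem}

\subsection{Isoperimetry}\label{sec.iso}
The adjacency eigenvalues of $\cB_d$ are $\pm(d-j)$ for $0\le j<d$, each with multiplicity $\binom{2d-1}j-\binom{2d-1}{j-1}$; see \cite[Section 9.1]{BCN}. The spectral gap is $1$, so $|\nabla D|\ge|D|(N-|D|)/N$.

The six directions of a closed walk of length six in $Q_n$ can be paired into equal pairs, so at most $15n^3$ such walks start at a given vertex. Two vertices of $\cB_d$ have at most one common neighbor. Hence $\cB_d$ is $120$-admissible. In the same way $Q_d$, whose spectral gap is $2$, is $15$-admissible.

The eigenvalues of $P$ on $\cB_d$ with absolute value above $d^{-1/4}$ number $2\binom{2d-1}{j}$ for some $j<d-d^{3/4}$. By Hoeffding's inequality, their number $r$ satisfies
\begin{equation}\label{rank}
r\le 4^de^{-(1-o(1))\sqrt d}\le Ne^{-\sqrt d/2}.
\end{equation}

\begin{prop}\label{iso}
Let $G$ be $K$-admissible and $D\sub V$.
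\begin{itemize}
\item[(i)] $\|P^3\one_D-\one_D\|^2\le18|\nabla D|/d$.
\item[(ii)] $N\ge d^3/K$.
\item[(iii)] If $|D|\le N/2$, then $|\nabla D|=\Omega(\min\{d|D|,d^3\})$.
\end{itemize}
\end{prop}

\begin{proof}
The entries of $P\one_D-\one_D$ lie in $[-1,1]$, and their absolute values sum to $2|\nabla D|/d$. Since $P$ is a contraction, $\|P^3\one_D-\one_D\|\le3\|P\one_D-\one_D\|$. This gives (i). Part (ii) follows from $P^6(v,v)=\|P^3\one_v\|^2\ge1/N$.

If $|D|\le d^3/(4K)$, then (G2) gives $\|P^3\one_D\|\le|D|\sqrt{K/d^3}\le\sqrt{|D|}/2$, so $|D|/4\le18|\nabla D|/d$ by (i). For larger $D$, part (iii) follows from (G1).
\end{proof}

\subsection{Entropy}
We write $H$ for Shannon entropy in natural units, and use the chain rule and subadditivity freely. We also need the following inequality.

\begin{lem}\label{calc}
Let $\lambda>0$, $p=\lambda/(1+\lambda)$ and $\mu=\ln(1+\lambda)$. Then
\[
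h(px)+px\ln\lambda\le\mu x\ln(e/x)\qquad\text{for }0\le x\le1.
\]
\end{lem}

\begin{proof}
Let $g(x)$ be the right side minus the left side. Then $g(0)=g(1)=g'(1)=0$, and
\[
g''(x)=\frac{p-\mu(1-px)}{x(1-px)}.
\]
The numerator increases with $x$. It is negative at $0$ and positive at $1$, since $p<\mu<\lambda$. So $g$ is concave on some interval $[0,x_0]$ and convex on $[x_0,1]$. Convexity gives $g\ge0$ on $[x_0,1]$, and then concavity gives $g\ge0$ on $[0,x_0]$.
\end{proof}

\subsection{Polymer models and the cluster expansion}\label{sec.KP}
Let $\cP$ be a finite set with weights $\omega:\cP\to[0,\infty)$ and a symmetric reflexive relation $\sim$, called adjacency. The \emph{partition function} is $\Xi=\sum_\Lambda\prod_{\gamma\in\Lambda}\omega(\gamma)$, summed over the sets $\Lambda\sub\cP$ in which distinct elements are nonadjacent.

A \emph{cluster} is a nonempty sequence $\Gamma=(\gamma_1,\dots,\gamma_m)$ for which the graph on $[m]$ joining $i\ne j$ when $\gamma_i\sim\gamma_j$ is connected. Its weight is
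\[
\omega(\Gamma)=\frac1{m!}\sum_F(-1)^{e(F)}\prod_{j=1}^m\omega(\gamma_j),
\]
where $F$ runs over the connected spanning subgraphs of that graph. We write $\Gamma\sim\gamma$ if $\gamma_j\sim\gamma$ for some $j$.

\begin{thm}[Koteck\'y--Preiss \cite{KP}]\label{KP}
Suppose that $\alpha,\beta:\cP\to[0,\infty)$ satisfy
\[
\sum_{\gamma'\sim\gamma}\omega(\gamma')e^{\alpha(\gamma')+\beta(\gamma')}\le\alpha(\gamma)\qquad\text{for all }\gamma\in\cP.
\]
Then $\ln\Xi=\sum_\Gamma\omega(\Gamma)$, the series converges absolutely, and for every $\gamma$,
\[
\sum_{\Gamma\sim\gamma}|\omega(\Gamma)|\exp\Big(\sum_j\beta(\gamma_j)\Big)\le\alpha(\gamma).
\]
\end{thm}

\section{Proof of Lemma \ref{L1}}\label{sec.step1}

Put $\lambda=1/\ell$, and sample $I_1,\dots,I_q$ independently from the hard-core models on $W_1,\dots,W_q$. The colorings that we are counting are exactly the outcomes in which every vertex lies in one and only one $I_i$. If there are $n$ such colorings, then this event has probability
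\begin{equation}\label{partprob}
n\lambda^N\Big/\prod_iZ(W_i,\lambda).
\end{equation}

Go through the vertices in some order, revealing for each one which of the sets $I_i$ contain it. Condition on everything revealed before the vertex $v$. This is a separate condition on each $I_i$, so the $I_i$ are still independent. Let $p_i$ be the conditional probability that $v\in I_i$. Removing $v$ from $I_i$ preserves the condition and divides the weight by $\lambda$. Hence $p_i\le\lambda/(1+\lambda)$. Also $p_i=0$ if $v\notin W_i$.

The conditional probability that $v$ lies in exactly one set is $\sum_ip_i\prod_{j\ne i}(1-p_j)$. This expression is affine in each $p_i$, so over the box of allowed values it is maximized at a corner. It is therefore at most the largest of the numbers
\[
u_m=\frac{m\lambda}{(1+\lambda)^m},\qquad0\le m\le|\{i:v\in W_i\}|.
\]
For $m\ge1$ the ratio $u_{m+1}/u_m=(m+1)\ell/(m(\ell+1))$ is at least $1$ exactly when $m\le\ell$. So $u_m\le u_\ell=(\ell/(\ell+1))^\ell$ for all $m$, and $u_m\le u_{\ell-1}=(1-\ell^{-2})u_\ell$ for $m<\ell$. Multiplying over the vertices shows that \eqref{partprob} is at most $u_\ell^Ne^{-s/\ell^2}$. This is the claimed bound on $n$.\qed

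\section{Proofs of Lemmas \ref{L2} and \ref{L3}}\label{sec.step2}

In this section $G$ is $K$-admissible and $\lambda=1/a$. We have $\lambda d\ge2c_0^{-1}\ln d$, and $c_0$ will be taken as small as needed.

\subsection{Sparse sets}
Call $W\sub V$ \emph{sparse} if $d_W(v)\le d/12$ for all $v\in W$. The size of the \emph{interface} of an arbitrary set $W$ is
\[
\sigma(W)=e(W)+e(V\sm W).
\]
For either side $R$ we have $\sigma(W)=|\nabla(W\triangle R)|$. Adding or removing a vertex changes $\sigma$ by at most $d$. Counting edge ends gives
\begin{equation}\label{size}
|W|-\frac N2=\frac{e(W)-e(V\sm W)}d,\qquad\text{so}\qquad\Big||W|-\frac N2\Big|\le\frac{\sigma(W)}d.
\end{equation}
If $|W\triangle R|\le N/2$ and $\gamma\sub W\sm R$, then each vertex of $N(\gamma)$ either lies in $R\sm W$ or is the end in $R$ of an edge inside $W$. So by (G1),
\begin{equation}\label{nbr}
|N(\gamma)|\le|W\triangle R|+e(W)\le2K\sigma(W).
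\end{equation}

\begin{lem}\label{gain}
If $W$ is sparse, then $Z(W,\lambda)\le(1+\lambda)^{N/2}e^{-\lambda\sigma(W)/(2d)}$.
\end{lem}

\begin{proof}
Let $p=\lambda/(1+\lambda)$, so that $p\ge\lambda/2$ and $pd\ge12$. The ratio $Z(W,\lambda)/(1+\lambda)^{|W|}$ is the probability that a $p$-random subset of $W$ is independent. In Lemma \ref{janson} we have $\mu=p^2e(W)$ and $\overline\Delta\le\mu(1+pd/6)\le\mu pd/4$. So this probability is at most
\[
e^{-4pe(W)/d}\le(1+\lambda)^{-2e(W)/d}.
\]
By \eqref{size}, $|W|-2e(W)/d=N/2-\sigma(W)/d$. Finally, $\ln(1+\lambda)\ge\lambda/2$.
\end{proof}

Combine this with \eqref{comp}. If $W_1,\dots,W_q$ are sparse and $\sigma=\sum_i\sigma(W_i)$, then
\begin{equation}\label{key}
|\{f:f^{-1}(i)\sub W_i\text{ for all }i\}|\le Z_0\exp\Big(-\frac s{a^2}-\frac{\lambda\sigma}{2d}\Big),
\end{equation}
where $s$ counts the vertices lying in fewer than $a$ of the sets.

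\subsection{The graph container}
Let $R$ be a side, and let $\bS=(S_0,S_1,S_2)$ be a triple of vertex sets. Write $|\bS|=|S_0|+|S_1|+|S_2|$. Define in turn
\begin{gather*}
D_0=\{v:(P^3\one_{S_0})(v)\ge d^{-2}/2\},\qquad U_0=D_0\triangle R,\qquad U_1=U_0\sm N(S_1),\\
U_2=\{v\in V:d_{U_1}(v)\le d/2\},\qquad U_3=U_2\sm N(S_2),\\
W(R,\bS)=\{v\in U_3:d_{U_3}(v)\le d/12\}.
\end{gather*}
The \emph{container} $W(R,\bS)$ is always sparse.

\begin{lem}\label{cont}
There is $C_0=C_0(K)\ge1$ with the following properties. Call $(R,\bS)$ \emph{efficient} if
\[
|\bS|\le C_0\,\sigma(W(R,\bS))/d^2.
\]
\begin{itemize}
\item[(i)] Every independent set $I$ lies in $W(R,\bS)$ for some efficient pair $(R,\bS)$.
\item[(ii)] Let $R$ be a side, and let $\gamma\sub V\sm R$ satisfy $|N(\gamma)|\le N/5$. Then there is an efficient pair $(R,\bS)$ such that $W=W(R,\bS)$ contains $\gamma\cup(R\sm N(\gamma))$ and
\[
|N(\gamma)|\le C_0\sigma(W),\qquad\min\{|\gamma|,d\}\le C_0\sigma(W)/d^2.
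\]
Moreover, every vertex of $S_0\cup S_1\cup S_2$ is within distance $7$ of $\gamma$, and every vertex of $\gamma$ is within distance $4$ of $S_0\cup S_1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The set $I$ is itself sparse. Among all sparse sets containing $I$, let $W^*$ minimize $\sigma$, and put $\sigma^*=\sigma(W^*)$. The sets $W^*\triangle\cE$ and $W^*\triangle\cO$ are complementary, so we can choose a side $R$ for which $D=W^*\triangle R$ has size at most $N/2$. Then $|\nabla D|=\sigma^*$ and $|D|\le K\sigma^*$.

\smallskip
\emph{Choice of $S_0$.} Let $S_0$ contain each vertex of $D$ independently with probability $d^{-2}$. The random vector $d^2P^3\one_{S_0}$ has mean $P^3\one_D$. Splitting into variance and squared bias, and using (G2) and Proposition \ref{iso}(i), we get
\[
\EE\|d^2P^3\one_{S_0}-\one_D\|^2\le d^2\sum_{v\in D}\|P^3\one_v\|^2+\frac{18\sigma^*}d\le\frac{(K^2+18)\sigma^*}d.
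\]
Also $\EE|S_0|\le K\sigma^*/d^2$. By Markov's inequality we can fix $S_0$ so that both quantities are at most three times these bounds. Each vertex of $D_0\triangle D$ contributes at least $1/4$ to the squared norm. Therefore
\[
|S_0|=O(\sigma^*/d^2),\qquad|U_0\triangle W^*|=|D_0\triangle D|=O(\sigma^*/d).
\]

\smallskip
\emph{Choice of $S_1$.} Start with $S_1=\emptyset$. As long as some $v\in I$ has more than $d/2$ neighbors in $U_0\sm N(S_1)$, add $v$ to $S_1$. At most $d/12$ of these neighbors lie in $W^*$, because $v\in W^*$. So each step removes at least $5d/12$ new vertices of $U_0\sm W^*$, and
\[
|S_1|=O(\sigma^*/d^2).
\]
It follows that $|U_1\triangle W^*|\le|U_0\triangle W^*|+d|S_1|=O(\sigma^*/d)$, and hence $\sigma(U_1)=O(\sigma^*)$.

The stopping rule gives $I\sub U_2$. Each vertex of $U_2\sm U_1$ has at least $d/2$ neighbors outside $U_1$, so $|U_2\sm U_1|\le4e(V\sm U_1)/d$. With \eqref{size}, this yields
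\begin{equation}\label{U2}
|U_2|\le N/2+5\sigma(U_1)/d=N/2+O(\sigma^*/d).
\end{equation}

\smallskip
\emph{Choice of $S_2$.} Start with $S_2=\emptyset$. As long as some $v\in I$ has more than $d/12$ neighbors in $U_2\sm N(S_2)$, add $v$ to $S_2$. Since $I$ is independent, $I\sub U_3$. The stopping rule then gives $I\sub W:=W(R,\bS)$. By \eqref{U2} and \eqref{size},
\[
\frac d{12}|S_2|\le|U_2|-|U_3|\le|U_2|-|W|\le O(\sigma^*/d)+\sigma(W)/d.
\]
Now $W$ is a sparse set containing $I$, so $\sigma^*\le\sigma(W)$ by minimality. Hence $|\bS|=O(\sigma(W)/d^2)$, which proves (i).

\smallskip
(ii) Take $I=\gamma\cup(R\sm N(\gamma))$, and let $W'$ be any sparse set containing $I$. Then $R\sm W'\sub N(\gamma)$. Every vertex of $W'\sm R$ has at least $11d/12$ neighbors in $R\sm W'$, so $|W'\sm R|\le\frac{12}{11}|N(\gamma)|$. Consequently
\begin{equation}\label{near}
|W'\triangle R|\le\tfrac{23}{55}N<N/2,\quad\text{and $W'\triangle R$ lies within distance $2$ of $\gamma$.}
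\end{equation}
Applied to $W^*$, this shows that the construction in (i) uses the given side $R$. Applied to $W$, it allows us to use \eqref{nbr}, which bounds $|N(\gamma)|$.

Next take $j=\min\{|\gamma|,\lceil d/(2K)\rceil\}$ vertices of $\gamma$. By (G3), together they have at least
\[
\frac{11}{12}dj-K\binom j2\ge\frac23dj
\]
neighbors in $R\sm W$. Proposition \ref{iso}(iii), applied to $W\triangle R$, gives $\sigma(W)=\Omega(d^2\min\{|\gamma|,d\})$.

It remains to check the distances. By \eqref{near}, $S_0$ is within distance $2$ of $\gamma$. So $D_0$, which is within distance $3$ of $S_0$, is within distance $5$ of $\gamma$. A vertex of $S_1$ either lies in $\gamma$, or lies in $R$ and has a neighbor in $U_0\sm R\sub D_0$. So $S_1$ is within distance $6$ of $\gamma$. Since $S_1\sm R\sub\gamma$, the set
\[
R\sm U_1\sub D_0\cup N(S_1\sm R)
\]
is within distance $5$ of $\gamma$ and within distance $3$ of $S_0\cup S_1$.

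Every vertex of $U_2\sm R$ has a neighbor in $R\sm U_1$. As $\gamma\sub U_2\sm R$, every vertex of $\gamma$ is within distance $4$ of $S_0\cup S_1$. Finally, a vertex of $S_2$ either lies in $\gamma$ or has a neighbor in $U_2\sm R$, so it is within distance $7$ of $\gamma$.
\end{proof}

From now on $c_0$ is so small that $\lambda d\ge100C_0\ln d$. Then every efficient pair satisfies
\begin{equation}\label{pay}
\exp\big(-\lambda\sigma(W(R,\bS))/(4d)\big)\le d^{-25|\bS|}.
\end{equation}

\subsection{Proof of Lemma \ref{L2}}
Let $\cW$ be the family of containers of efficient pairs. By \eqref{pay},
\begin{equation}\label{total}
\Big(\sum_{W\in\cW}e^{-\lambda\sigma(W)/(4d)}\Big)^q\le\Big(2(1+d^{-25})^{3N}\Big)^q=e^{o(\lambda N/d)}.
\end{equation}
Here we used $q=o(\lambda N/d)$, which follows from Proposition \ref{iso}(ii) and $q=o(d)$.

\smallskip
\emph{Colorings with no ground state.} For each coloring $f$, choose $W_i\in\cW$ containing $f^{-1}(i)$, and put $\sigma=\sum_i\sigma(W_i)$. By \eqref{key} and \eqref{total}, at most $Z_0e^{-\Omega(\lambda N/d)}$ colorings have $\sigma\ge N/(20K)$.

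Suppose that $\sigma<N/(20K)$. Choose sides $R_i$ with $|W_i\triangle R_i|\le N/2$. Then $\sum_i|W_i\triangle R_i|\le N/20$ by (G1). Let $A=\{i:R_i=\cE\}$ and $B=[q]\sm A$.

If $(A,B)$ is not principal, then one of its parts has fewer than $a$ elements. Every vertex of the corresponding side outside $\bigcup_i(W_i\triangle R_i)$ lies in fewer than $a$ of the containers. Thus $s\ge9N/20$ and $s/a^2=\Omega(\lambda N/d)$. By \eqref{key} and \eqref{total}, there are again at most $Z_0e^{-\Omega(\lambda N/d)}$ such colorings.

If $(A,B)$ is principal, then $X_{A,B}(f)\sub\bigcup_i(W_i\sm R_i)$. By \eqref{nbr} we have $|N(X_{A,B}(f))|\le2K\sigma\le N/10$, so $(A,B)$ is a ground state of $f$.

\smallskip
\emph{Colorings with two ground states.} Some color $i$ is assigned to different sides by the two ground states. Then $I=f^{-1}(i)$ lies in the union of the two flaws, so $|N(I)|\le2N/5$. Build $S\sub I$ greedily, adding a vertex of $I$ whenever it has more than $d/12$ neighbors outside $N(S)$. Then $|S|\le12N/d$, and
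\[
I\sub W_i:=\{v:d_{N(S)}(v)\ge11d/12\},\qquad|W_i|\le\tfrac{12}{11}|N(I)|\le0.44N.
\]
There are $e^{O(N\ln d/d)}$ choices for $(i,S)$, and $Z(W_i,\lambda)\le(1+\lambda)^{N/2}e^{-0.03\lambda N}$. Use containers from $\cW$ for the other colors. By \eqref{comp}, Lemma \ref{gain} and \eqref{total}, the number of these colorings is at most
\[
Z_0\exp\big(O(N\ln d/d)-0.03\lambda N+o(\lambda N/d)\big)\le Z_0e^{-\lambda N/50},
\]
provided that $c_0$ is small.\qed

\subsection{Proof of Lemma \ref{L3}}
Take $c_1=1/(8C_0)$. Let $R_i=\cE$ for $i\in A$ and $R_i=\cO$ for $i\in B$. Consider a coloring $f$ whose flaw is a polymer $\gamma\ni v$. The sets $\gamma_i=f^{-1}(i)\sm R_i$ partition $\gamma$, and
\[
f^{-1}(i)\sub\gamma_i\cup(R_i\sm N(\gamma_i)).
\]
Apply Lemma \ref{cont}(ii) to each $\gamma_i$, obtaining $\bS^i=(S_0^i,S_1^i,S_2^i)$ and $W_i=W(R_i,\bS^i)$. With $\sigma=\sum_i\sigma(W_i)$, summing the bounds of that lemma over $i$ gives
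\begin{equation}\label{tilt}
\frac{c_1\lambda}d|N(\gamma)|+c_1\lambda d\min\{|\gamma|,d\}\le\frac{\lambda\sigma}{4d}.
\end{equation}

Define the \emph{record} of $f$ to be
\[
\Sigma=\{(u,i,j):u\in S_j^i\}\sub V\times[q]\times\{0,1,2\}.
\]
It determines all the $W_i$. By \eqref{key}, at most $Z_0e^{-\lambda\sigma/(2d)}$ colorings have a given record. By \eqref{tilt} and \eqref{pay}, together they contribute at most
\[
e^{-\lambda\sigma/(4d)}\le d^{-25|\Sigma|}
\]
to the sum in Lemma \ref{L3}.

Since $\gamma$ is $2$-linked, the distance bounds in Lemma \ref{cont}(ii) show that the vertices occurring in $\Sigma$ form an $11$-linked set, and that one of them is within distance $4$ of $v$. Join two elements of $V\times[q]\times\{0,1,2\}$ when their vertices are at distance at most $11$. This graph has maximum degree at most $6qd^{11}\le d^{12}$. In it, $\Sigma$ is connected and meets a fixed set of at most $6qd^4\le d^5$ elements. By Lemma \ref{trees}, there are at most $d^{13m}$ records of size $m$. So the sum is at most $\sum_{m\ge1}d^{-12m}\le d^{-10}$.\qed

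\section{Proof of Lemma \ref{L4}}\label{sec.step3}

Put $p=\lambda/(1+\lambda)$, $\mu=\ln(1+\lambda)$ and $\varepsilon=d^{-1/4}$. Note that $dp\le d\mu=z$. Let $I$ be drawn from the hard-core model on $V$, and set
\[
X=I\cap\cE,\qquad F=\cE\sm N(I\cap\cO),\qquad F'=\cO\sm N(X).
\]
Given $I\cap\cO$, the set $X$ is a $p$-random subset of $F$. Given $X$, the set $I\cap\cO$ is a $p$-random subset of $F'$. Each value of $X$ has probability $\lambda^{|X|}(1+\lambda)^{|F'|}/Z(V,\lambda)$, so
\begin{equation}\label{free}
\ln Z(V,\lambda)=H(X)+\EE|X|\ln\lambda+\mu\,\EE|F'|.
\end{equation}

\subsection{Conditioning on the large eigenvalues}
Let $\xi_1,\dots,\xi_r$ be orthonormal eigenvectors of $P$ for the eigenvalues of absolute value above $\varepsilon$. Let $\cC$ be the list of integers $\lfloor\langle\one_F,\xi_j\rangle\rfloor$, $1\le j\le r$. It is a function of $I\cap\cO$, and it takes at most $(2\sqrt N+2)^r\le e^{rd}$ values. Define
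\[
x=\EE[\one_F\mid\cC],\qquad Y=P\one_F,\qquad y=Px=\EE[Y\mid\cC],\qquad\cV=\EE\|Y-y\|^2.
\]
These vectors have entries in $[0,1]$. The vector $x$ is supported on $\cE$, while $Y$ and $y$ are supported on $\cO$. Below, $v$ ranges over $\cE$ and $u$ over $\cO$.

We have $\pr(v\in X\mid\cC)=px_v$, so $H(X)\le rd+\EE\sum_vh(px_v)$. By Lemma \ref{calc} and the concavity of $t\ln(e/t)$,
\begin{equation}\label{ent}
H(X)+\EE|X|\ln\lambda\le rd+\mu\,\EE\sum_vx_v\ln\frac e{x_v}\le rd+\mu\,\EE\sum_uy_u\ln\frac e{y_u}.
\end{equation}
Also $\pr(u\in F'\mid I\cap\cO)=(1-p)^{dY_u}=e^{-zY_u}$. The second derivative of $e^{-zt}$ is at most $z^2$ for $t\ge0$, so Taylor's theorem gives
\[
\pr(u\in F'\mid\cC)\le e^{-zy_u}+\tfrac12z^2\,\EE[(Y_u-y_u)^2\mid\cC].
\]
Writing $J=\EE\sum_uy_ue^{-zy_u}$, we obtain
\begin{equation}\label{taylor}
\EE|F'|\le\EE\sum_ue^{-zy_u}+\frac{z^2\cV}2,\qquad\EE\sum_{u\in F'}y_u\le J+\frac{z^2\cV}2.
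\end{equation}

\subsection{Bounding the variance}
By the definition of $\cC$, each $|\langle\one_F-x,\xi_j\rangle|$ is at most $1$. Hence $\cV\le r+\varepsilon^2\EE\|\one_F-x\|^2$. Every vertex of $\cE\sm F$ has a neighbor in $I\cap\cO$, so
\[
\EE\|\one_F-x\|^2=\EE\sum_vx_v(1-x_v)=\EE\sum_{v\notin F}x_v\le d\,\EE\sum_{u\in I}y_u.
\]

To estimate the last sum, let $\tilde y\in[0,1]^\cO$ be a fixed vector. Condition on $X$ and use $1+p(e^t-1)\le e^{2pt}$ for $0\le t\le1$. This gives
\[
\EE\exp\Big(\sum_{u\in I}\tilde y_u-2p\sum_{u\in F'}\tilde y_u\Big)\le1.
\]
The random vector $y$ takes at most $e^{rd}$ values. Summing over them shows that the same expectation with $y$ in place of $\tilde y$ is at most $e^{rd}$. By Jensen's inequality and \eqref{taylor},
\[
\EE\sum_{u\in I}y_u\le rd+2p\,\EE\sum_{u\in F'}y_u\le rd+2pJ+pz^2\cV.
\]
Altogether, $\cV\le2rd^2+2\varepsilon^2zJ+\varepsilon^2z^3\cV$. Since $\varepsilon^2z^3\le1/2$,
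\[
\cV\le4rd^2+4\varepsilon^2zJ.
\]

Insert this bound, \eqref{ent} and \eqref{taylor} into \eqref{free}. With $\eta=2\varepsilon^2z^3$, we get
\[
\ln Z(V,\lambda)\le\mu\,\EE\sum_u\Big[y_u\ln\frac e{y_u}+(1+\eta y_u)e^{-zy_u}\Big]+O(rd^3).
\]
Each summand is at most $M(z-\eta)$, because $1+\eta y_u\le e^{\eta y_u}$. The error term is at most $Ne^{-\sqrt d/3}$ by \eqref{rank}.\qed

\section{Polymer models and the proof of Theorem \ref{T2}}\label{sec.polymer}

Let $G$ be $K$-admissible and $\lambda=1/a$, and fix a principal $(A,B)$. Declare two polymers adjacent when their union is $2$-linked, and let $\Xi_{A,B}$ be the resulting partition function. For a cluster $\Gamma$, put $\|\Gamma\|=\sum_j|\gamma_j|$, and define
\[
L_{A,B}(k)=\sum_{\|\Gamma\|=k}\omega(\Gamma).
\]
On $\cB_d$, complementation exchanges the two layers. So there $L_{A,B}(k)$ does not depend on $(A,B)$, and we call it $L_k$.

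To choose a coloring with a given flaw, first give the vertices of the flaw arbitrary colors outside their palettes. Then give each other vertex a color of its palette that is not used on a neighbor in the flaw. No other conflicts can arise, since adjacent vertices have disjoint palettes. Writing $n_v$ for the size of the palette of $v$, we get
\begin{equation}\label{weight}
\omega(\gamma)=\sum_g\prod_{v\in\gamma}\frac1{n_v}\prod_{u\in N(\gamma)\sm\gamma}\Big(1-\frac{|g(N(u)\cap\gamma)|}{n_u}\Big)\le2^{|\gamma|}\delta^{|N(\gamma)\sm\gamma|},
\end{equation}
where $g$ runs over the choices of colors on $\gamma$.

The same count factorizes over the $2$-linked components of a flaw. Let $\cK_{A,B}$ be the set of colorings for which all these components are polymers. Then exactly $Z_0\prod_{\gamma\in\Lambda}\omega(\gamma)$ members of $\cK_{A,B}$ have $\Lambda$ as their set of components, and
\begin{equation}\label{capture}
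|\cK_{A,B}|=Z_0\,\Xi_{A,B}.
\end{equation}

\begin{thm}\label{general}
Let $G$ be $K$-admissible and $3\le q\le c_0(K)d/\ln d$. Then
\[
c_q(G)=\big(1+O(e^{-\Omega(\lambda N/d)})\big)Z_0\sum_{(A,B)\text{ principal}}\Xi_{A,B},\qquad\ln\Xi_{A,B}=\sum_{k\ge1}L_{A,B}(k).
\]
Moreover, for every principal $(A,B)$,
\begin{align}
\sum_{\|\Gamma\|\ge t}|\omega(\Gamma)|&\le Ne^{-c_1\lambda dt}&&\text{for }1\le t\le d,\label{tail1}\\
\sum_{\|\Gamma\|\ge t}|\omega(\Gamma)|&=O_t(Nd^{2t-2}\delta^{dt})&&\text{for fixed }t.\label{tail2}
\end{align}
\end{thm}

\begin{proof}
\emph{Convergence.} Put $\alpha(\gamma)=c_1\lambda|N(\gamma)|/d$ and $\beta(\gamma)=c_1\lambda d\min\{|\gamma|,d\}$. A polymer adjacent to $\gamma$ contains one of the at most $2d^2|\gamma|$ vertices within distance $2$ of $\gamma$. Also $|\gamma|\le|N(\gamma)|$, since $G$ is regular. So Lemma \ref{L3} gives
\[
\sum_{\gamma'\sim\gamma}\omega(\gamma')e^{\alpha(\gamma')+\beta(\gamma')}\le2d^{-8}|\gamma|\le\alpha(\gamma),
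\]
and Theorem \ref{KP} applies. Every cluster is adjacent to some singleton $\{v\}$, and $\alpha(\{v\})\le1$. Since $\sum_j\beta(\gamma_j)\ge c_1\lambda d\min\{\|\Gamma\|,d\}$, we obtain \eqref{tail1}.

\smallskip
\emph{Small clusters.} Fix $k$. The polymers of a cluster with $\|\Gamma\|=k$ have a $2$-linked union of size at most $k$. By Lemma \ref{trees}, there are $O_k(Nd^{2k-2})$ such clusters. By (G3), each of their polymers has $|N(\gamma)\sm\gamma|\ge d|\gamma|-O_k(1)$. So $|\omega(\Gamma)|=O_k(\delta^{dk})$ by \eqref{weight} and $\delta\ge1/2$.

As $d^2\delta^d\le1$, the sizes $t\le k<\lceil2t/c_1\rceil$ contribute $O_t(Nd^{2t-2}\delta^{dt})$ in total. By \eqref{tail1}, larger sizes contribute at most $Ne^{-2\lambda dt}\le N\delta^{dt}$. This proves \eqref{tail2}.

\smallskip
\emph{Counting.} A coloring with ground state $(A,B)$ lies in $\cK_{A,B}$. The flaw components of any other member of $\cK_{A,B}$ satisfy $\sum_\gamma\alpha(\gamma)\ge c_1\lambda N/(5d)$. By Lemma \ref{L3}, the number of these other members is at most
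\[
Z_0e^{-c_1\lambda N/(5d)}\prod_\gamma\big(1+\omega(\gamma)e^{\alpha(\gamma)}\big)\le Z_0\exp\Big(-\frac{c_1\lambda N}{5d}+Nd^{-10}\Big).
\]
There are at most $2^q=e^{o(\lambda N/d)}$ principal partitions. With Lemma \ref{L2}, this gives
\[
\Big|c_q(G)-\sum_{(A,B)}|\cK_{A,B}|\Big|\le Z_0e^{-\Omega(\lambda N/d)}.
\]
Now use \eqref{capture} and $\Xi_{A,B}\ge1$.
\end{proof}

Since $\cB_d$ is $120$-admissible and $\lambda\ge2/q$, only the explicit formulas in Theorem \ref{T2} remain to be proved.

\begin{example}[Computing $L_1$ and $L_2$]
By \eqref{weight}, a singleton has weight $w_1$ on a side with palette size $a$, and weight $w_2$ on the other side. This gives $L_1$.

Consider two vertices at distance $2$, with palette size $n$, and put $n'=q-n$. They have exactly one common neighbor, so the polymer that they form has weight
\[
\frac1{n^2}\Big(1-\frac1{n'}\Big)^{2d-2}\Big[n'\Big(1-\frac1{n'}\Big)+n'(n'-1)\Big(1-\frac2{n'}\Big)\Big]=\Big[\frac{n'}n\Big(1-\frac1{n'}\Big)^d\Big]^2.
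\]
This is the product of the two singleton weights. A cluster of two singletons carries the factor $-1/2$, so the two orderings of the pair cancel this polymer exactly.

Each of the $Nd/2$ edges is a polymer of weight $\rho^{d-1}$, and its two singleton clusters contribute $-w_1w_2=-\rho^d$ in total. Finally, the clusters $(\{v\},\{v\})$ contribute $-\frac N4(w_1^2+w_2^2)$. Adding these up gives $L_2$.

For $q=3$ we have $w_1=2^{1-d}$ and $w_2=\rho=0$. So $L_1=N2^{-d}$ and $L_2=-N4^{-d}=o(1)$. The remaining terms sum to $O(Nd^48^{-d})=o(1)$. This completes the proof of Theorem \ref{T2}.
\end{example}

\begin{remark}\label{diverge}
If $q\ge3d/\ln d$, then $w_1\ge e^{-d/(b-1)}\ge1/d$. Take a vertex whose $d$ neighbors have singleton weight $w_1$. These singletons are pairwise adjacent polymers. The clusters of length $m$ formed from them have total absolute weight $(dw_1)^m/m\ge1/m$. So the cluster expansion does not converge absolutely.
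\end{remark}

\section{Proof of Theorem \ref{T1}}\label{sec.T1}

We first prove a lower bound and some facts about $\Phi$ and $M$.

\begin{lem}\label{lower}
Let $G$ be $d$-regular and bipartite, let $a\ge2$, and let $0\le t\le1$. Then
\[
\frac1N\ln\frac{c_q(G)}{Z_0}\ge h(t)-\frac{dt(1-t)+t}{a-1}.
\]
\end{lem}

\begin{proof}
Fix a principal $(A,B)$, and mark one color in $A$ and one in $B$. Put each vertex in the flaw independently with probability $t$. Give each vertex of the flaw a uniformly random unmarked color outside its palette. Then give every other vertex $v$ a uniformly random color from the set $T_v$ of colors in its palette that are not used by its neighbors in the flaw. The set $T_v$ always contains a marked color. The result is a proper coloring, and it determines the flaw. Its entropy, which is at most $\ln c_q(G)$, equals
\[
Nh(t)+\frac{Nt}2\ln\big((a-1)(b-1)\big)+(1-t)\sum_v\EE\ln|T_v|.
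\]

Reveal the neighbors of $v$ one at a time. When $j\ge1$ unmarked colors remain available, the next neighbor removes one of them with probability $tj/(n_v-1)$. This lowers the logarithm of the number of available colors by $\ln(1+1/j)\le1/j$. Hence
\[
\EE\ln|T_v|\ge\ln n_v-\frac{dt}{a-1}.
\]
The lemma follows from $\sum_v\ln n_v=\ln Z_0$ and $\ln\big((a-1)(b-1)\big)\ge\ln(ab)-2/(a-1)$.
\end{proof}

\begin{lem}\label{var}
The functions $\Phi$ and $M$ are continuous, and $\Phi>0$. Furthermore:
\begin{itemize}
\item[(i)] $\Phi(\kappa)\ge e^{-\kappa}+(\kappa-1)e^{-2\kappa}$, and $\Phi(\kappa)\sim e^{-\kappa}$ as $\kappa\to\infty$.
\item[(ii)] $M(z)\le1+(1+o(1))e^{-z}$ as $z\to\infty$.
\item[(iii)] For every $\kappa>0$ there is $z>0$ with $\ln(\kappa/z)-1+zM(z)/\kappa\le\Phi(\kappa)$.
\end{itemize}
\end{lem}

\begin{proof}
The first maximum in \eqref{defM} is attained with $x,y>0$. So every maximizer satisfies
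\begin{equation}\label{crit}
x=e^{-zy},\qquad y=e^{-zx},
\end{equation}
and by symmetry we may assume that $x\le y$. In particular the maximizers lie in $[0,1]^2$. Thus both functions are maxima over compact sets, and are continuous. Taking $t$ small shows that $\Phi>0$.

(i) For the lower bound, take $t=e^{-\kappa}$ and use $h(t)\ge t\ln(1/t)+t(1-t)$. For the upper bound we may assume that $t\le1/2$, and we use $h(t)\le t\ln(e/t)$. If $t\ge\kappa^{-2}$, then
\[
h(t)-\kappa t(1-t)\le t(1+2\ln\kappa-\kappa/2)<0
\]
for large $\kappa$. If $t<\kappa^{-2}$, then
\[
h(t)-\kappa t(1-t)\le t\ln(e/t)-(\kappa-1/\kappa)t\le e^{-\kappa+1/\kappa}.
\]

(ii) We have $M(z)\ge1$, while $x\le y\le1/8$ would give a value of at most $\frac14\ln(8e)<1$. So $y\ge1/8$. By \eqref{crit}, $1-y\le zx\le ze^{-z/8}$. Hence $M(z)\le1+e^{-zy}=1+(1+o(1))e^{-z}$.

(iii) We claim that for some $z$ a maximizer has $z(x+y)=\kappa$. Given a solution of \eqref{crit} with $x\le y$, put $s=zx$, $s'=zy$ and $u=(s'-s)/2$. If $u=0$, then $z=se^s$. If $u>0$, then $s'/s=e^{2u}$, and so
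\[
s=\frac{ue^{-u}}{\sinh u},\qquad s'=\frac{ue^u}{\sinh u},\qquad s+s'=2u\coth u,\qquad
z=se^{s'}=\frac u{\sinh u}e^{u\coth u}.
\]
Call the last expression $z(u)$. It tends to $e$ as $u\to0$. It is strictly increasing, since $(\ln z(u))'=1/u-u/\sinh^2u>0$.

If $\kappa\le2$, take $z=(\kappa/2)e^{\kappa/2}\le e$. Then $u=0$, so $s=s'=\kappa/2$. If $\kappa>2$, choose $u_0>0$ with $2u_0\coth u_0=\kappa$, and take $z=z(u_0)>e$. The solution with $u=0$ has $s>1$. The Hessian there has determinant $z^2(s^{-2}-1)<0$, so it is not a maximizer. Hence the maximizer has $u=u_0$. This proves the claim.

Write this maximizer as $x=\kappa t/z$, $y=\kappa(1-t)/z$. Substituting in \eqref{defM} gives
\[
zM(z)/\kappa=\ln(ez/\kappa)+h(t)-\kappa t(1-t),
\]
and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\kappa=2d/q$ and $\Psi=N^{-1}\ln(c_q(\cB_d)/Z_0)$. When $q\ge d^{2/3}$ we have $d/q^2\to0$, so $w_1$ and $w_2$ are both $(1+o(1))e^{-\kappa}$. By Lemma \ref{var}(i), the two expressions in the definition of $\varphi$ then agree asymptotically if $\kappa\to\infty$. After passing to a subsequence, we are in one of the following cases.

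\smallskip
\noindent\textbf{Case 1. $q\le c_0d/\ln d$.}
By Theorem \ref{T2},
\[
N\Psi=L_1+O(Nd^2\delta^{2d})+O(q).
\]
Here $L_1\ge N\delta^d/2\ge N2^{-d-1}$ and $d^2\delta^d\to0$. So $\Psi\sim L_1/N=(w_1+w_2)/2$.

\smallskip
\noindent\textbf{Case 2. $q>c_0d/\ln d$ and $\kappa\to\infty$.}
We have $d/(a-1)=\kappa+o(1)$. So Lemma \ref{lower} with $t=e^{-\kappa}$ gives $\Psi\ge(1-o(1))e^{-\kappa}$, as in the proof of Lemma \ref{var}(i).

For the upper bound, take $\lambda=1/a$, so that $z=d\ln(1+\lambda)=\kappa+o(1)=O(\ln d)$. Apply \eqref{comp} with every $W_i=V$, followed by Lemmas \ref{L4} and \ref{var}(ii). This gives
\[
\Psi\le\frac z\kappa\big(M(z-o(1))-1\big)+qe^{-\sqrt d/3}\le(1+o(1))e^{-\kappa},
\]
where we used $e^{-\kappa}\ge d^{-2/c_0}$.

\smallskip
\noindent\textbf{Case 3. $\kappa\to\kappa_0\in[0,\infty)$.}
Now $d/(a-1)\to\kappa_0$, so Lemma \ref{lower} gives $\Psi\ge\Phi(\kappa_0)-o(1)$. Also $\ln Z_0=N\ln(q/2)+o(N)$. If $\kappa_0=0$, then $c_q(\cB_d)\le q^N$ gives $\Psi\le\ln2+o(1)=\Phi(0)+o(1)$.

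If $\kappa_0>0$, take $z_0$ from Lemma \ref{var}(iii) for $\kappa_0$, and put $\ell=\lceil d/z_0\rceil$. Lemmas \ref{L1} and \ref{L4} give
\[
\frac1N\ln c_q(\cB_d)\le\ln\frac d{z_0}-1+\frac{z_0M(z_0)}{\kappa_0}+o(1)\le\ln\frac q2+\Phi(\kappa_0)+o(1).
\]
Since $\Phi$ is continuous and positive, $\Psi\sim\Phi(\kappa)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec.T3}

By Lemma \ref{L2}, almost every coloring has exactly one ground state $(A,B)$, and it then lies in $\cK_{A,B}$. By Theorem \ref{general}, $\sum_{(A,B)}|\cK_{A,B}|\sim c_q(\cB_d)$. It therefore suffices to prove the statements about components for a uniformly random member of $\cK_{A,B}$.

A given polymer $\gamma$ is a component of its flaw with probability at most $\omega(\gamma)$. Each polymer is also a cluster of length one. So the probability that some component has size at least $t$ is at most $\sum_{\|\Gamma\|\ge t}|\omega(\Gamma)|$. For $t=\lceil q/c_1\rceil$, \eqref{tail1} bounds this by $Ne^{-2d}=o(1)$.

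Now let $q$ be fixed, and write $T=T(q)$. Since $4\delta^T<1$, \eqref{tail2} gives
\begin{equation}\label{tailT}
\sum_{\|\Gamma\|\ge T}|\omega(\Gamma)|=o(1).
\end{equation}
So with probability $1-o(1)$ no component has size $T$ or more.

Put $t=T-1$. Then $4\delta^t\ge1$, and $t\ge2$ because $\delta\ge1/2$. Let $\Xi'$ be the partition function obtained by giving weight zero to the polymers of size $t$. The probability that no component has size $t$ is $\Xi'/\Xi_{A,B}$. Theorem \ref{KP} also applies to $\Xi'$. A cluster that contains a polymer of size $t$ either consists of that polymer alone or has size at least $T$. So by \eqref{tailT},
\[
\ln\Xi_{A,B}-\ln\Xi'=\sum_{|\gamma|=t}\omega(\gamma)+o(1).
\]

Choose a vertex $u$ on a side with palette size $b$, and let $\gamma$ be a $t$-subset of $N(u)$. Two vertices have at most one common neighbor, so this produces $\frac N2\binom dt$ distinct polymers. The term of \eqref{weight} in which all of $\gamma$ receives one fixed color shows that $\omega(\gamma)\ge a^{-t}\delta^{dt}$. Therefore, with implicit constants depending on $q$,
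\[
\sum_{|\gamma|=t}\omega(\gamma)=\Omega(Nd^2\delta^{dt})=\Omega\big(d^{3/2}(4\delta^t)^d\big)\to\infty.
\]
Hence $\Xi'/\Xi_{A,B}\to0$, and with probability $1-o(1)$ some component has exactly $T-1$ vertices.\qed

\end{document}
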